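\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RCAw}{\mathsf{RCA}_0^\omega}
\newcommand{\ACAw}{\mathsf{ACA}_0^\omega}
\newcommand{\PCA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\IHT}{\mathsf{IHT}}
\newcommand{\eAET}{\mathsf{eAET}}
\newcommand{\Uidem}{(\U_{\mathrm{idem}})}
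\newcommand{\Umin}{(\U_{\mathrm{min}})}
\newcommand{\Uss}{(\U_{\mathrm{ss}})}
\newcommand{\Ell}[1]{(\mathsf{Ell}^{#1})}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\lfp}{lfp}

\title[Minimal idempotents and Ellis' theorem]{Minimal idempotent ultrafilters
and Ellis' theorem in higher-order reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in arithmetic in all finite types, the existence of a minimal
idempotent ultrafilter is conservative over the iterated Hindman's theorem for
all second-order sentences. The same holds for Ellis' theorem on subsemigroups
of $\beta\Nat$ that are given by countably many sets.

For subsemigroups given by continuum many sets, conservativity fails. In this
form Ellis' theorem has exactly the $\Pi^1_1$-consequences of $\PCA2$.
\end{abstract}

\maketitle

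The ultrafilters on $\Nat$ form a compact semigroup $\beta\Nat$, in which
$A\in\U+\V$ holds if and only if $\{n\mid A-n\in\V\}\in\U$. Here
$A-n=\{m\mid m+n\in A\}$. By Ellis' theorem, every non-empty closed subsemigroup
of $\beta\Nat$ has an idempotent element. Hindman's theorem needs only one
non-principal idempotent. Many other applications need an idempotent that is
minimal, or that lies in a prescribed subsemigroup, see \cite{HS}.

Kreuzer \cite{K2} showed that the existence of an idempotent ultrafilter,
$\Uidem$, implies the iterated Hindman's theorem $\IHT$, and that
$\ACAw+(\mu)+\Uidem$ is $\Pi^1_2$-conservative over $\ACA+\IHT$. We extend this
theorem and find a limit to such extensions. Let $\Ell0$ and $\Ell1$ be Ellis'
theorem for subsemigroups given by a family of sets that is indexed by numbers,
respectively by reals (Definition~\ref{def:ell}). Over $\RCAw$ together with the
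existence of a non-principal ultrafilter, we prove the following.
\begin{itemize}
\item The existence of minimal idempotent and of strongly summable ultrafilters,
together with $\Ell0$, has exactly the second-order consequences of
$\RCA+\IHT$, see Theorem~\ref{thm:main}.
\item $\Ell1$ implies $\PCA1$ and has exactly the $\Pi^1_1$-consequences of
$\PCA2$, see Theorem~\ref{thm:ellis}.
\end{itemize}

The closest earlier work is by Montalb\'an and Shore \cite{MS}. Following
Towsner \cite{T2}, they add a predicate for an ultrafilter to second-order
arithmetic. They prove that an idempotent ultrafilter is then conservative, for
all second-order sentences, over $\ACA+\IHT$ and over several stronger systems
up to $\PCA2$. Our first result adds all finite types and minimality. For minimal
idempotents, Kreuzer \cite{K3} obtained $\Pi^1_2$-conservativity over an extension
form $\eAET$ of the Auslander--Ellis theorem. He asked for the strength of
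$\eAET$, leaving open even its provability in $\ACA^+$. We show that it is
equivalent to $\IHT$ (Theorem~\ref{thm:eaet}). We also answer the question from
\cite{K2} whether the higher-order treatment of ultrafilters is conservative over
Towsner's (Corollary~\ref{cor:towsner}).

The second result rests on the observation that an idempotent in a suitable
subsemigroup computes least fixed points, in a way that can be nested.

\section{Logical systems}

We use Kohlenbach's system $\RCAw$ \cite{Ko}. It has variables of all finite
types, constants for $0$, the successor, the combinators and the recursor $R_0$,
and as axioms their defining equations, extensionality, quantifier-free induction
and quantifier-free choice $\mathsf{QF\text{-}AC}^{1,0}$. The axiom $(\mu)$
asserts that some functional finds a zero of each $f\colon\Nat\to\Nat$ that has
one. For second-order systems we refer to \cite{Si}. As usual, we pass freely
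between sets and functions, and code tuples and sequences of them by single reals.

An ultrafilter is an object of type $2$, as in \cite{K2}. From now on
\emph{all ultrafilters are non-principal}. An ultrafilter $\U$ is
\begin{itemize}
\item \emph{idempotent} if $\{n\mid A-n\in\U\}\in\U$ for all $A\in\U$;
\item \emph{minimal} if $\{n\mid A-n\in\U\}$ is syndetic, i.e.\ has bounded gaps,
for all $A\in\U$;
\item \emph{strongly summable} if every $A\in\U$ has a subset in $\U$ that is the
set of finite sums of a strictly increasing sequence.
\end{itemize}
The axioms $(\U)$, $\Uidem$, $\Umin$ and $\Uss$ assert the existence of an
ultrafilter, an idempotent one, a minimal idempotent one and a strongly summable
one. Over $\RCAw$, the axiom $(\U)$ implies $(\mu)$ \cite{K1}.

Hunter \cite{Hu} showed that $\RCAw+(\mu)$ is conservative over $\ACA$. We need a
version of this in which the objects of type $2$ can be prescribed.

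\begin{definition}
Let $\M=(M,\R)$ be a model of $\ACA$, where $\R$ consists of functions $M\to M$.
A map $\Phi\colon\R\to\R$ is \emph{sequential} if $(\Phi(f_n))_{n\in M}$ is coded
in $\R$ whenever $(f_n)_{n\in M}$ is. A \emph{clone} is a set of sequential maps
that contains the maps arithmetically definable from parameters, and is closed
under composition, pairing $f\mapsto\Phi(f)\oplus\Psi(f)$ and parallelization
$(f_n)_n\mapsto(\Phi(f_n))_n$.
\end{definition}

The set of all sequential maps is a clone. We call an ultrafilter $\U$ on the
sets of $\M$ sequential if $\{n\mid A_n\in\U\}$ is in $\M$ for every sequence
$(A_n)_n$ in $\M$.

\begin{lemma}\label{lem:types}
For every clone $\C$, the model $\M$ is the second-order part of a model of
$\RCAw+(\mu)$ whose objects of type $2$ are exactly the maps
$f\mapsto\Phi(f)(0)$ with $\Phi\in\C$.
\end{lemma}

\begin{proof}
We use the standard construction of function spaces for concrete sheaves. For each
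type $\rho$ we define a domain $D_\rho$ and a set $P_\rho$ of maps
$\R\to D_\rho$, called \emph{plots}. Let $D_0=M$, and let $P_0$ consist of the
maps $f\mapsto\Phi(f)(0)$ with $\Phi\in\C$. Put
\begin{align*}
D_{\rho\to\tau}&=\{F\colon D_\rho\to D_\tau\mid F\circ a\in P_\tau
 \text{ for all }a\in P_\rho\},\\
P_{\rho\to\tau}&=\{b\colon\R\to D_{\rho\to\tau}\mid
 \bigl(f\mapsto b(\Phi f)(af)\bigr)\in P_\tau
 \text{ for all }\Phi\in\C,\ a\in P_\rho\}.
\end{align*}
By induction on $\rho$, the set $P_\rho$ contains the constant maps and is closed
under precomposition with members of $\C$. By currying one argument at a time, it
follows that a function of several arguments belongs to the structure if and only
if it sends tuples of plots to plots. Application has this property, as one sees
by taking $\Phi$ to be the identity. Hence so do the combinators. Extensionality
holds because all objects are functions.

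Composition with any $g\in\R$ is arithmetical, so $\R\subseteq D_1$. Conversely,
if $g\in D_1$, then $f\mapsto g(f(0))$ is in $P_0$. Evaluating it on the sequence
of all constant functions shows $g\in\R$. So $D_1=\R$. Closure under pairing and
composition gives $\C\subseteq P_1$. If $b\in P_1$, then
$\langle n\rangle^\frown f\mapsto b(f)(n)$ is in $P_0$, and parallelizing over $n$
shows $b\in\C$. So $P_1=\C$, and therefore $D_2=P_0$.

It follows that the structure contains every arithmetical functional with
arguments of types $0$ and $1$. This covers the successor, $\mu$ and, after coding
pairs, $R_0$. A quantifier-free formula with parameters is equivalent to an
equation $t(f,x)=0$. Induction holds for it since $\lambda x.t(f,x)\in\R$, and
$f\mapsto\mu(\lambda x.t(f,x))$ witnesses $\mathsf{QF\text{-}AC}^{1,0}$.
\end{proof}

Towsner's system $\ACA+\exists\mathfrak U$ \cite{T2} has a predicate
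$\mathfrak U$ for an ultrafilter, which may occur in arithmetical comprehension.

\begin{corollary}\label{cor:towsner}
The system $\RCAw+(\mu)+(\U)$, with a constant naming the ultrafilter, is
conservative over $\ACA+\exists\mathfrak U$, also for sentences that mention
$\mathfrak U$.
\end{corollary}

\begin{proof}
In a model of $\ACA+\exists\mathfrak U$ the ultrafilter is sequential. Apply
Lemma~\ref{lem:types} to the clone of all sequential maps.
\end{proof}

\section{Iterated Hindman's theorem and Ellis' theorem}

For a sequence $a=(a_i)_i$, let $\FS_k(a)$ be the set of sums $\sum_{i\in I}a_i$
with $I$ finite, non-empty and $\min I\ge k$.

\begin{definition}[\cite{BHS}]
$\IHT$ says that for all colorings $c_0,c_1,\ldots\colon\Nat\to2$ there is a
strictly increasing sequence $a$ such that each $c_k$ is constant on $\FS_k(a)$.
\end{definition}

$\IHT$ follows from $\ACA^+$ and implies $\ACA$ over $\RCA$ \cite{BHS}. Call $a$
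\emph{sparse} if $a_k>a_0+\dots+a_{k-1}$ for all $k$. A \emph{sum subsystem} of $a$
is a sequence $b_j=\sum_{i\in I_j}a_i$, where the $I_j$ are finite and non-empty
and $\max I_j<\min I_{j+1}$. It is sparse if $a$ is, and
$\FS_k(b)\subseteq\FS_k(a)$. A sequence $(w_n)_n$ in a metric space
\emph{converges to $w$ along $b$} if for every $\varepsilon>0$ there is a $k$ with
$d(w_n,w)<\varepsilon$ for all $n\in\FS_k(b)$. We use $\IHT$ in the following
known form, cf.\ \cite[Lemma~5.3]{BHS}.

\begin{lemma}[$\RCA+\IHT$]\label{lem:ip}
If $a$ is sparse, then every sequence $(w_n)_n$ in a compact metric space
converges along some sum subsystem of $a$.
\end{lemma}

\begin{proof}
Put $\varphi(\sum_{i\in I}2^i)=\sum_{i\in I}a_i$. For each $k$, color $n$ by the
first point of a fixed finite $2^{-k}$-net that is within $2^{-k}$ of
$w_{\varphi(n)}$. Each of these colorings amounts to finitely many $2$-colorings.
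Apply $\IHT$ to all of them. By the pigeonhole principle, every tail of the
resulting sequence has a finite sum divisible by any given power of $2$. So it has
a sum subsystem whose binary supports $I_j$ satisfy $\max I_j<\min I_{j+1}$. These
$I_j$ define the required subsystem of $a$.
\end{proof}

\begin{definition}\label{def:ell}
A family $\A$ of subsets of $\Nat$ is \emph{idempotent} if
\begin{equation}\label{eq:idem}
\forall A\in\A\ \forall n\in A\ \exists B\in\A\ (B\subseteq A-n).
\end{equation}
For $\rho\in\{0,1\}$, let $\Ell\rho$ be the following statement: if a functional
$w^\rho\mapsto A_w$ enumerates an idempotent family, and some ultrafilter contains
all $A_w$, then some idempotent ultrafilter contains all $A_w$.
\end{definition}

Condition \eqref{eq:idem} is the usual criterion for the ultrafilters containing
$\A$ to form a closed subsemigroup \cite[Theorem~4.20]{HS}. So $\Ell0$ and $\Ell1$
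are instances of Ellis' theorem. The subsemigroup is assumed to have an element,
so they make no claim about extending filters to ultrafilters. Note that an
ultrafilter with a base satisfying \eqref{eq:idem} is idempotent.

We can now state our two main theorems.

\begin{theorem}\label{thm:main}
Every countable model of $\RCA+\IHT$ is the second-order part of a model of
\[
\RCAw+(\mu)+\Umin+\Uss+\Ell0 .
\]
This system proves exactly the same second-order sentences as $\RCA+\IHT$.
\end{theorem}

\begin{theorem}\label{thm:ellis}
The system $\RCAw+(\U)+\Ell1$ proves $\PCA1$, and it proves the same
$\Pi^1_1$-sentences as $\PCA2$. Every countable model of $\PCA2$ is the
second-order part of a model of this system.
\end{theorem}

The proofs are organized as follows.
\begin{enumerate}
\item In Section~\ref{sec:min} we use $\IHT$ to extend approximations of a minimal
idempotent. Doing this repeatedly gives sequential ultrafilters, and
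Lemma~\ref{lem:types} then gives Theorem~\ref{thm:main}.
\item In Section~\ref{sec:lfp} we obtain nested least fixed points from $\Ell1$.
With a theorem of M\"ollerfeld, this gives the lower bound in
Theorem~\ref{thm:ellis}.
\item In Section~\ref{sec:generic} we prove the upper bound by adding generic
idempotents to a model of $\PCA2$.
\end{enumerate}

\section{Minimal idempotent ultrafilters}\label{sec:min}

A \emph{system} is a compact metric space with a continuous self-map, always
written $T$. Products carry the maximum metric. Put $N(x,O)=\{n\mid T^nx\in O\}$.
A point $y$ is \emph{uniformly recurrent} if $N(y,O)$ is syndetic for each
neighborhood $O$ of $y$. Points $x,y$ are \emph{proximal} if
$\liminf_n d(T^nx,T^ny)=0$. The following facts are provable in $\ACA$, see
\cite[Lemma~5.5]{BHS} and \cite[Section~1]{K3}.
\begin{enumerate}[label=(D\arabic*)]
\item Every orbit closure contains a uniformly recurrent point.
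\item If $y$ is uniformly recurrent and $z$ is in its orbit closure, then $z$ is
uniformly recurrent and $y$ is in the orbit closure of $z$.
\end{enumerate}

The next theorem, without its last sentence, is the principle $\eAET$ of
\cite{K3}.

\begin{theorem}[$\RCA+\IHT$]\label{thm:eaet}
Let $x_1,y_1$ be proximal points of a system, with $y_1$ uniformly recurrent, and
let $x_2$ be a point of a second system. Then there is a $y_2$ such that
$y=(y_1,y_2)$ is uniformly recurrent and proximal to $x=(x_1,x_2)$. Moreover,
$N(x,O)\cap N(y,O)$ is infinite for every neighborhood $O$ of $y$.
\end{theorem}

\begin{proof}
Let $w=(x_1,y_1,x_2)$. By proximality and compactness, the orbit closure of $w$
meets the closed invariant set of triples whose first two coordinates agree. By
(D1) it contains a uniformly recurrent point $z=(z_1,z_1,z_2)$. The point $z_1$ is
in the orbit closure of $y_1$, so by (D2) $y_1$ is in the orbit closure of $z_1$.
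By compactness, the orbit closure of $z$ contains a point $v=(y_1,y_1,v_2)$. This
point is uniformly recurrent and lies in the orbit closure of $w$. Hence the orbit
of $w$ visits each neighborhood of $v$ infinitely often.

By continuity we can therefore choose a sparse sequence $a$ such that
\begin{equation}\label{eq:fast}
d(T^{m+a_k}w,T^mv)<2^{-k}\qquad\text{for all }m\le a_0+\dots+a_{k-1}.
\end{equation}
Let $n=a_{i_1}+\dots+a_{i_r}$ with $i_1<\dots<i_r$, and put $m=n-a_{i_r}$. By
\eqref{eq:fast}, $T^nw$ is within $2^{-i_r}$ of the orbit of $v$, and both
$T^nx_1$ and $T^ny_1$ are within $2^{-i_r}$ of $T^my_1$. By induction on $r$, both
are within $2^{-i_1}+\dots+2^{-i_r}<2^{1-i_1}$ of $y_1$.

By Lemma~\ref{lem:ip}, $(T^nw)_n$ converges to some $w'$ along a sum subsystem $b$
of $a$. The estimates above show that $w'$ has the form $(y_1,y_1,y_2)$ and lies
in the orbit closure of $v$. So $w'$ is uniformly recurrent, and hence so is
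$y=(y_1,y_2)$. Given $\varepsilon>0$, we have $d(T^{b_i+b_j}w,w')<\varepsilon$ for
all sufficiently large $i$ and all $j>i$. Letting $j\to\infty$ shows that
$T^{b_i}w'\to w'$. Thus $T^{b_i}x\to y$ and $T^{b_i}y\to y$, which gives the
remaining claims.
\end{proof}

When the first system is a single point, $\eAET$ is the Auslander--Ellis theorem,
which implies $\IHT$ \cite[Section~1]{K3}. So $\eAET$ and $\IHT$ are equivalent
over $\ACA$.

Let $\X=(2^\Nat)^\Nat$ be the space of sequences $x=(x_i)_i$ of sets, with
$Tx=(x_i-1)_i$. We identify finite powers of $\X$ with $\X$. For $x,y\in\X$ put
\[
\Ret(x,y)=\{N(x,O)\cap N(y,O)\mid O\text{ clopen},\ y\in O\}.
\]

\begin{lemma}[$\ACA$]\label{lem:ret}
The family $\Ret(x,y)$ is idempotent and closed under finite intersections. It
contains a subset of $x_i-n$ if $n\in y_i$, and a subset of the complement of
$x_i-n$ otherwise.
\end{lemma}

\begin{proof}
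Write $A_O=N(x,O)\cap N(y,O)$. Then $A_O\cap A_{O'}=A_{O\cap O'}$. If $n\in A_O$,
then $y\in T^{-n}O$ and $A_O-n=A_{T^{-n}O}$. For the last claim take
$O=\{z\mid n\in z_i\leftrightarrow n\in y_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M$ be a countable model of $\RCA+\IHT$. Working outside $\M$, list its
points of $\X$ as $x^0,x^1,\dots$.

We first build a minimal idempotent. Starting with the one-point system, apply
Theorem~\ref{thm:eaet} repeatedly. This gives points $y^0,y^1,\dots$ of $\M$ such
that each $y^{\le s}=(y^0,\dots,y^s)$ is uniformly recurrent and all members of
$\Ret(x^{\le s},y^{\le s})$ are infinite. These families increase with $s$. By
Lemma~\ref{lem:ret}, their union is an idempotent base of an ultrafilter $\U$, and
\[
\{n\mid x^s_i-n\in\U\}=y^s_i .
\]
In particular $\{i\mid x^s_i\in\U\}=\{i\mid0\in y^s_i\}$, so $\U$ is sequential.
If $x^s_i\in\U$, then $0\in y^s_i$, and $y^s_i$ is syndetic by uniform recurrence.
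So $\U$ is minimal.

Next let $(A_i)_i$ be an idempotent family in $\M$ whose finite intersections are
infinite. Choose a sparse sequence $a^0$ such that, for all $i\le k$, the number
$a^0_k$ lies in $A_i$ and in $A_i-m$ for every $m\in A_i$ with
$m\le a^0_0+\dots+a^0_{k-1}$. This is possible by \eqref{eq:idem}. Induction on
the number of summands gives $\FS_i(a^0)\subseteq A_i$. We now refine $a^0$ in the
manner of \cite{K2,MS}. By Lemma~\ref{lem:ip}, choose successively a sum subsystem
$a^{s+1}$ of $a^s$ along which $(T^nx^s)_n$ converges, say to $z^s$. The sets
$\FS_k(a^s)$ form an idempotent family and a base of a filter $\V$. This filter
contains $x^s_i$ if $0\in z^s_i$, and its complement otherwise. So $\V$ is a
sequential, strongly summable, idempotent ultrafilter that contains all $A_i$.

Apply Lemma~\ref{lem:types} to the clone of all sequential maps. The resulting
model contains all the ultrafilters just constructed, so it satisfies $\Umin$,
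$\Ell0$ and, by the case $A_i=\Nat$, also $\Uss$. Conservativity follows from the
completeness theorem. Conversely, $\RCAw+\Uidem$ proves $\IHT$ \cite{K2}.
\end{proof}

\section{Least fixed points}\label{sec:lfp}

The \emph{$\mu$-calculus} \cite{Lu,Mo} extends second-order arithmetic by set
terms. If $\varphi(x,X)$ has no set quantifiers and $X$ occurs only positively in
it, then $\lfp_{x,X}\varphi$ is a set term. The formula $\varphi$ may contain such
terms and further free variables. Occurrences of free set variables have the same
sign in $t\in\lfp_{x,X}\varphi$ as in $\varphi$. The axioms are those of $\ACA$,
with comprehension for all formulas without set quantifiers, together with the
assertions that $I=\lfp_{x,X}\varphi$ satisfies
\[
\forall x\,(x\in I\leftrightarrow\varphi(x,I))\ \wedge\
\forall Z\,\bigl(\forall x\,(\varphi(x,Z)\to x\in Z)\to I\subseteq Z\bigr).
\]

\begin{theorem}[M\"ollerfeld \cite{Mo}, see also \cite{HM}]\label{thm:mo}
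The $\mu$-calculus and $\PCA2$ prove the same $\Pi^1_1$-sentences of second-order
arithmetic.
\end{theorem}

In the next two lemmas we work in $\RCAw+(\U)$, so $\mu$ is available. A
continuous map $2^\Nat\to2^\Nat$ that is monotone for $\subseteq$ is coded by
giving each output bit as a monotone, possibly constant, Boolean function of
finitely many input bits. For an ultrafilter $\V$ and sets $Y_n$, write
$\lim_{n\to\V}Y_n=\{k\mid\{n\mid k\in Y_n\}\in\V\}$.

\begin{definition}
A functional $\Phi\colon2^\Nat\to2^\Nat$ is a \emph{monotone limit} if there are
an ultrafilter $\V$ and a sequence $(g_n)_n$ of continuous monotone maps such that
$\Phi(Y)=\lim_{n\to\V}g_n(Y)$ for all $Y$. Several arguments are coded by their
join.
\end{definition}

Monotone limits are clearly monotone.

\begin{lemma}\label{lem:closure}
The monotone limits include the continuous monotone maps and the maps
$Y\mapsto\{k\mid\exists m\,\langle k,m\rangle\in Y\}$ and
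$Y\mapsto\{k\mid\forall m\,\langle k,m\rangle\in Y\}$. They are closed under
composition, pairing, parallelization and passing to the dual
$Y\mapsto\overline{\Phi(\overline Y)}$.
\end{lemma}

\begin{proof}
For continuous maps use a constant sequence. For the quantifiers, let $g_n$
restrict the quantifier to $m<n$. If $\Phi=\lim_{m\to\V}g_m$ and
$\Psi=\lim_{n\to\V'}g'_n$, then by continuity of $g_m$,
\[
\Phi(\Psi(Y))=\lim_{m\to\V}\lim_{n\to\V'}g_m(g'_n(Y)).
\]
This is a single limit along the ultrafilter
$\{A\mid\{m\mid\{n\mid\langle m,n\rangle\in A\}\in\V'\}\in\V\}$. For pairing use
$g_m(Y)\oplus g'_n(Y)$ and the same ultrafilter. For parallelization apply $g_m$
to each column, and for the dual take the dual of each $g_m$.
\end{proof}

The following lemma is the only place where $\Ell1$ is used.

\begin{lemma}[$\Ell1$]\label{lem:lfp}
Let $\Gamma(P,Y)$ be a monotone limit. Then $Y\mapsto\Gamma(P,Y)$ has a fixed
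point $I(P)$ that is contained in every $Z$ with $\Gamma(P,Z)\subseteq Z$.
Moreover, $P\mapsto I(P)$ is a monotone limit.
\end{lemma}

\begin{proof}
Consider the maps $h(P,Y)=Y\cup(g(P,Y)\cap[0,j))$, where $j\in\Nat$ and $g$ is
continuous and monotone. They have finite codes. List them as $h_0,h_1,\dots$,
each infinitely often. For $n=2^{i_1}+\dots+2^{i_r}$ with $i_1<\dots<i_r$, put
\[
H_n(P,Y)=h_{i_1}(P,h_{i_2}(P,\dots h_{i_r}(P,Y)\dots)),
\]
and put $H_0(P,Y)=Y$. Each $H_n$ is continuous and monotone, we have
$Y\subseteq H_n(P,Y)$, and
\begin{equation}\label{eq:hom}
H_{m+n}(P,Y)=H_m(P,H_n(P,Y))\qquad\text{if }m<2^l\text{ and }2^l\mid n .
\end{equation}
For $k\in\Nat$ and sets $P,Y,Z$ with $\Gamma(P,Z)\subseteq Z$, let $A(P,Y,Z,k)$ be
the set of all $n$ such that
\[
2^k\mid n,\qquad
\Gamma(P,Y)\cap[0,k)\subseteq H_n(P,Y),\qquad
H_n(P,Z)\cap[0,k)\subseteq Z .
\]
These sets are enumerated by a functional, since we can use $\mu$ to replace $Z$
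by $\Nat$ whenever $\Gamma(P,Z)\not\subseteq Z$.

\emph{The family is idempotent.} Let $m\in A(P,Y,Z,k)$. Choose $l\ge k$ such that
$m<2^l$ and the first $k$ bits of $H_m(P,\cdot)$ depend only on the first $l$ bits
of the argument. Let $n\in A(P,Y,Z,l)$. Then $2^k\mid m+n$, and by \eqref{eq:hom}
\[
H_{m+n}(P,Y)\supseteq H_n(P,Y)\supseteq\Gamma(P,Y)\cap[0,k).
\]
The set $H_n(P,Z)$ agrees with $Z$ below $l$. So $H_{m+n}(P,Z)$ agrees with
$H_m(P,Z)$ below $k$. Hence $m+n\in A(P,Y,Z,k)$.

\emph{The family is contained in an ultrafilter.} Write
$\Gamma=\lim_{j\to\V}g_j$. Choose $i_0<i_1<\cdots$ with
$h_{i_j}(P,Y)=Y\cup(g_j(P,Y)\cap[0,j))$ for all $P,Y$. Fix $P,Y,Z,k$ as above. For
all $j$ in a member of $\V$, we have $j\ge k$, and $g_j$ agrees with $\Gamma$
below $k$ at both $(P,Y)$ and $(P,Z)$. For these $j$ we get
$2^{i_j}\in A(P,Y,Z,k)$. So the image of $\V$ under $j\mapsto2^{i_j}$ contains the
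family.

By $\Ell1$, the family is contained in an idempotent ultrafilter $\U$. Put
$\Lambda(P,Y)=\lim_{n\to\U}H_n(P,Y)$. By the choice of the family,
\[
\Gamma(P,Y)\subseteq\Lambda(P,Y)\text{ for all }Y,\qquad
\Lambda(P,Z)\subseteq Z\text{ if }\Gamma(P,Z)\subseteq Z .
\]
For each $l$, the set of multiples of $2^l$ is in $\U$. So idempotence,
\eqref{eq:hom} and continuity of $H_m$ give
\[
\Lambda(P,Y)=\lim_{m\to\U}\lim_{n\to\U}H_{m+n}(P,Y)
=\lim_{m\to\U}H_m(P,\Lambda(P,Y))=\Lambda(P,\Lambda(P,Y)).
\]
Let $I=I(P)=\Lambda(P,\emptyset)$, which is a monotone limit as a function of $P$.
Then $\Gamma(P,I)\subseteq\Lambda(P,I)=I$. If $\Gamma(P,Z)\subseteq Z$, then
$I\subseteq\Lambda(P,Z)\subseteq Z$. By monotonicity this applies to
$Z=\Gamma(P,I)$, so $\Gamma(P,I)=I$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ellis}]
Fix a model of $\RCAw+(\U)+\Ell1$. We expand its second-order part to a model of
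the $\mu$-calculus. By external recursion on formulas $\varphi(\vec x,\vec X)$
without set quantifiers, we interpret the set terms in $\varphi$ and find a
monotone limit $\Phi_\varphi(\vec X,\vec X')$ such that
\[
\varphi(\vec x,\vec X)\leftrightarrow
\langle\vec x\rangle\in
\Phi_\varphi(X_1,\dots,X_r,\overline{X_1},\dots,\overline{X_r}).
\]
We also ensure that $\Phi_\varphi$ does not depend on $X_j$ if this variable has
no positive occurrence, and does not depend on $X'_j$ if $X_j$ has no negative
occurrence.

Atomic formulas without $\lfp$ give continuous monotone maps.
Lemma~\ref{lem:closure} handles $\wedge$, $\vee$ and number quantifiers. For
negation, take the dual and exchange $\vec X$ with $\vec X'$. Finally, let $Y$
occur only positively in $\psi(y,\vec x,Y,\vec X)$, so that $\Phi_\psi$ does not
depend on $Y'$. With $P=(Q,\vec X,\vec X')$, put
\[
\Gamma(P,Y)=\{y\mid\exists\vec x\,(\langle\vec x\rangle\in Q\wedge
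\langle y,\vec x\rangle\in\Phi_\psi(Y,\vec X,\vec X'))\}.
\]
This is a monotone limit. Let $I$ be given by Lemma~\ref{lem:lfp}. We interpret
$\lfp_{y,Y}\psi$ by $I(\{\langle\vec x\rangle\},\vec X,\vec X')$ with
$X'_j=\overline{X_j}$. The fixed point axiom then holds. Parallelizing over
$\vec x$ gives the monotone limit required for $t\in\lfp_{y,Y}\psi$. It does not
depend on any argument on which $\Phi_\psi$ does not depend.

Comprehension holds because the values of $\Phi_\varphi$ are sets of the model.
Thus every second-order theorem of the $\mu$-calculus is provable in
$\RCAw+(\U)+\Ell1$. By Theorem~\ref{thm:mo}, these include the $\Pi^1_1$-theorems
of $\PCA2$. They also include $\PCA1$, since the well-founded parts of a sequence
of trees form the least fixed point of a positive arithmetical operator.
\end{proof}

\section{Generic idempotent ultrafilters}\label{sec:generic}

Fix a countable model $\M$ of $\PCA2$. Numbers, sets and coded sequences are
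those of $\M$. We will add ultrafilters one at a time while preserving the
following closure properties.

\begin{definition}
A countable class $\Sig$ of relations on the numbers and reals of $\M$ is
\emph{good} if it contains the $\Pi^1_1$ relations with parameters, is closed
under $\wedge$, $\vee$, substitution of arithmetical maps, number quantifiers and
existential real quantifiers, and satisfies the following for all $R\in\Sig$.
\begin{itemize}
\item[(C)] The set $\{n\mid R(n)\}$ is in $\M$.
\item[(G)] Every real $Z_0$ begins a coded sequence $(Z_n)_n$ such that
$R(n,Z_n,Z_{n+1})$ holds if $\exists Z\,R(n,Z_n,Z)$, and $Z_{n+1}=Z_n$ otherwise.
\end{itemize}
In the first case of (G) we say that \emph{step $n$ succeeds}.
\end{definition}

Property (C) gives induction for relations in $\Sig$, and (G) gives countable
choice. Hence the total maps on the reals with graph in $\Sig$ form a clone
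$\C(\Sig)$.

\begin{lemma}\label{lem:base}
The $\Sigma^1_2$ relations with parameters form a good class.
\end{lemma}

\begin{proof}
$\PCA2$ proves strong $\Sigma^1_2$ dependent choice
\cite[Theorem~VII.6.9]{Si}. This says that for every $\Sigma^1_2$ formula $\eta$
there is a sequence $(W_j)_j$ such that $\eta(j,(W_i)_{i<j},W_j)$ holds whenever
$\exists W\,\eta(j,(W_i)_{i<j},W)$. It implies $\Sigma^1_2$ choice, and so closure
under number quantifiers. Only (G) remains. Take a pairing function with
$\langle n,i\rangle\ge i$. We obtain a sequence with $W_0=Z_0$ in which
$W_{\langle n,i\rangle+1}$ witnesses $\exists Z\,R(n,W_i,Z)$ whenever this is
true. The set of pairs for which it is true exists by comprehension. Primitive
recursion now selects indices $j_n$ such that $Z_n=W_{j_n}$ is as required.
\end{proof}

For coded countable families of sets, $G\subseteq G'$ means that each member of
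$G$ occurs in $G'$. For $x\in\X$, we write $G\Vdash x$ if each $x_i$ has a subset
in $G$. We say that $G$ \emph{decides} $x$ if, for each $i$, either $x_i$ or its
complement has a subset in $G$. The next lemma is an abstract form of the
preservation of comprehension in \cite{T2,MS}.

\begin{lemma}\label{lem:generic}
Let $\Sig$ be good. Let $\mathbb P\in\Sig$ be a non-empty set of coded countable
families, called conditions, whose finite intersections are infinite. Suppose that
\begin{enumerate}[label=(\roman*)]
\item the union of a coded increasing sequence of conditions is a condition;
\item for each $x\in\X$, every condition is contained in one that decides $x$.
\end{enumerate}
Then there are an ultrafilter $\U$, with a union of conditions as a base, and a
good class $\Sig'\supseteq\Sig$ with $\U\in\Sig'$.
\end{lemma}

\begin{proof}
Outside $\M$ we build an increasing sequence of conditions that meets countably
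many requirements. First, each $x\in\X$ is to be decided by some condition of the
sequence. The union is then a base of an ultrafilter $\U$. Write $x\subseteq\U$ if
all $x_i$ are in $\U$. This holds if and only if $G\Vdash x$ for some $G$ in the
sequence. Let $\Sig'$ consist of the relations
\[
\exists x\,(Q(\ldots,x)\wedge x\subseteq\U),\qquad Q\in\Sig .
\]

Second, there is a requirement for each $Q(n,Z,Z',x)\in\Sig$ and each real $Z_0$.
Let $G_0$ be the current condition. Apply (G) in $\Sig$, starting from
$(G_0,Z_0)$, to the following relation between $n$, $(G,Z)$ and $(G',Z')$:
\[
G'\in\mathbb P\ \wedge\ G\subseteq G'\ \wedge\
\exists x\,(Q(n,Z,Z',x)\wedge G'\Vdash x).
\]
We get a coded sequence $(G_n,Z_n)_n$, and take $\bigcup_nG_n$ as the next
condition.

Let $R\in\Sig'$ be the relation defined by $Q$. If step $n$ succeeds, then
$R(n,Z_n,Z_{n+1})$. Conversely, suppose that $R(n,Z_n,Z')$ holds with witness $x$.
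Some later condition $G'\supseteq G_n$ satisfies $G'\Vdash x$, so step $n$
succeeds. This proves (G) for $\Sig'$. The set of successful steps is in $\M$ by
(C) for $\Sig$. Taking $R$ to depend only on $n$, we get (C) for $\Sig'$.

By (G), witnesses $x$ for all $n$ can be collected into one sequence. So $\Sig'$
is closed under $\forall n$. The other closure properties are immediate, as are
$\Sig\subseteq\Sig'$ and $\U\in\Sig'$.
\end{proof}

Call a proper filter $\F$ \emph{suitable for $\Sig$} if it contains the cofinite
sets, both $A\in\F$ and $A\notin\F$ are relations in $\Sig$, and
\begin{equation}\label{eq:open}
\forall A\in\F\ \exists B\in\F\
\bigl(B\subseteq A\wedge\forall n\in B\ (B-n\in\F)\bigr).
\end{equation}
For such filters we can carry out Ellis' argument with (G) in place of Zorn's
lemma. For an earlier second-order version of Ellis' argument, see \cite{T1}.

\begin{lemma}\label{lem:ellis}
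If $\Sig$ is good and $\F$ is suitable for $\Sig$, then some good class
$\Sig'\supseteq\Sig$ contains an idempotent ultrafilter $\U\supseteq\F$.
\end{lemma}

\begin{proof}
For a coded family $G$, let $\F[G]$ be the filter generated by $\F$ and $G$. Thus
$A\in\F[G]$ if $A\cup\overline C\in\F$ for some finite intersection $C$ of members
of $G$. This relation and its negation are in $\Sig$. The conditions are the
idempotent families $G$ for which $\F[G]$ is proper. For a condition $G$, the
filter $\F[G]$ again satisfies \eqref{eq:open}: intersect $C$ with a set $B$ given
by \eqref{eq:open} for $A\cup\overline C$.

Hypothesis (i) of Lemma~\ref{lem:generic} is clear. Once (ii) is proved, that
lemma gives an ultrafilter with an idempotent base. It contains $\F$, since every
member of a condition meets every member of $\F$.

For (ii), call a set \emph{$G$-null} if its complement is in $\F[G]$. List the
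clopen subsets of $\X$ as $(O_n)_n$, and put
\[
K_G(x)=\X\setminus\bigcup\{O_n\mid N(x,O_n)\text{ is $G$-null}\}.
\]
By (C) this closed set is coded in $\M$, uniformly along coded sequences of
points. It is non-empty by compactness, since finitely many $G$-null sets cannot
cover $\Nat$.

\emph{Claim 1. If $y\in K_G(x)$, then $K_G(y)\subseteq K_G(x)$.}
Let $O$ be a clopen set that meets $K_G(y)$, and let $A\in\F[G]$. Take
$B\subseteq A$ as in \eqref{eq:open} for $\F[G]$. Pick $m\in B\cap N(y,O)$. Since
$y\in T^{-m}O$, we can pick $n\in(B-m)\cap N(x,T^{-m}O)$. Then
$m+n\in A\cap N(x,O)$. So $N(x,O)$ is not $G$-null.

\emph{Claim 2. Some $y\in K_G(x)$ satisfies $y\in K_G(y)$.}
Apply (G), starting from $z_0=x$. At step $n$, look for a point
$z_{n+1}\in K_G(z_n)$ such that $N(z_{n+1},O_n)$ is $G$-null. By Claim~1 the sets
$K_G(z_n)$ decrease, so they have a common point $y$. If $y\notin K_G(y)$, there
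is an $O_n\ni y$ for which $N(y,O_n)$ is $G$-null. Then $y$ shows that step $n$
succeeds. So $O_n$ is disjoint from $K_G(z_{n+1})$, a contradiction.

Now let a condition $G_0$ and a point $x$ be given. Apply (G) again. At step $n$,
look for a condition $G_{n+1}\supseteq G_n$ such that $N(x,O_n)$ is
$G_{n+1}$-null. Put $G=\bigcup_nG_n$, and take $y$ as in Claim~2. By
Lemma~\ref{lem:ret}, $G'=G\cup\Ret(y,y)$ is a condition.

Suppose that $y\in O_n$ and that $N(x,O_n)\cap N(y,O_n)$ is $G$-null. Then
$N(x,O_n)$ is $G'$-null, so step $n$ succeeds. Hence $N(x,O_n)$ is $G$-null,
contrary to $y\in K_G(x)$. Thus no member of $\Ret(x,y)$ is $G$-null. By
Lemma~\ref{lem:ret}, $G\cup\Ret(x,y)$ is a condition that decides $x$.
\end{proof}

Non-membership in the filter generated by a family $(A_w)_w$ need not be a
relation in $\Sig$. We therefore enlarge this filter, using the ultrafilter in the
hypothesis of $\Ell1$.

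\begin{lemma}\label{lem:interior}
Let $\Sig$ be good and let $\V\in\Sig$ be an ultrafilter. There is a filter
$\F_\V$, suitable for $\Sig$, that contains every idempotent family
$\A\subseteq\V$.
\end{lemma}

\begin{proof}
Call $B$ \emph{open} if $B-n\in\V$ for all $n\in B$. Let $\F_\V$ consist of the
supersets of the open members of $\V$. Cofinite sets are open, and open sets are
closed under finite intersections and under $B\mapsto B-n$. So $\F_\V$ is a proper
filter that contains the cofinite sets and satisfies \eqref{eq:open}. By
\eqref{eq:idem}, the members of an idempotent family $\A\subseteq\V$ are open, so
they are in $\F_\V$. The relation $A\in\F_\V$ is clearly in $\Sig$.

For its negation, write $s(\sigma)$ for the sum of the entries of a finite
sequence $\sigma$. Let $R(A,n)$ say that there is a non-empty well-founded tree
$S$ such that every $\sigma\in S$ satisfies
\[
n+s(\sigma)\notin A\quad\text{or}\quad
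\{m\mid\sigma^\frown\langle m\rangle\in S\}\in\V .
\]
Then $R\in\Sig$, so $A^\circ=\{n\mid\neg R(A,n)\}$ is in $\M$ by (C). We show that
$A^\circ$ is the largest open subset of $A$.

The one-node tree shows that $A^\circ\subseteq A$. If $A^\circ-n\notin\V$, then
$\{m\mid R(A,n+m)\}\in\V$. Choose a tree for each such $m$ by (G), and attach it
to a new root at $\langle m\rangle$. The resulting tree witnesses $R(A,n)$. So
$A^\circ$ is open. Now let $B\subseteq A$ be open and $n\in B$, and suppose that
$S$ witnesses $R(A,n)$. Every $\sigma\in S$ with $n+s(\sigma)\in B$ has an
immediate successor in $S$ with the same property, because any two members of $\V$
meet. Starting at the root we obtain an infinite path, a contradiction. So
$B\subseteq A^\circ$.

It follows that $A\notin\F_\V$ if and only if $A^\circ\notin\V$, that is, if and
only if $\exists C\,(C\in\V\wedge\forall n\in C\ R(A,n))$. This relation is in
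$\Sig$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ellis}]
We build good classes $\Sig_0\subseteq\Sig_1\subseteq\cdots$. Take $\Sig_0$ from
Lemma~\ref{lem:base}. Obtain $\Sig_1$ by applying Lemma~\ref{lem:ellis} to the
filter of cofinite sets. At each later stage, take an ultrafilter $\V$ in the
current class and apply Lemma~\ref{lem:ellis} to $\F_\V$. All the classes are
countable, so we can arrange that every ultrafilter in $\bigcup_s\Sig_s$ is
treated at some stage.

Apply Lemma~\ref{lem:types} to the clone $\bigcup_s\C(\Sig_s)$. Since $A\notin\V$
is equivalent to $\overline A\in\V$, the ultrafilters of the resulting model are
exactly those in $\bigcup_s\Sig_s$. So $(\U)$ holds. An idempotent family
contained in an ultrafilter $\V$ of the model is contained in $\F_\V$, and hence
in an idempotent ultrafilter of the model. So $\Ell1$ holds.

By the completeness theorem, every second-order theorem of $\RCAw+(\U)+\Ell1$ is
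provable in $\PCA2$.
\end{proof}

\subsection*{Concluding remarks}

Theorem~\ref{thm:main} covers all second-order sentences, and its base theory
cannot be weakened. It does not locate $\IHT$ between $\ACA$ and $\ACA^+$. That
problem remains open; see \cite{LP} for recent work on Hindman's theorem.

The lower bound in Theorem~\ref{thm:ellis} applies in particular to Ellis' theorem
for all closed subsemigroups given as intersections of a real-indexed family of
basic clopen sets. Our upper bound covers only those whose family satisfies
\eqref{eq:idem}. We have not determined the strength of the statement without this
condition.

\end{document}
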